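\documentclass{ws-procs9x6}

\begin{document}

\title{A Sum Rule Connecting the Power Corrections in the Resonance and Deep Inelastic Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\abstracts{
We study the relation between the power corrections to nucleon structure functions in the resonance and deep inelastic regions. A discrepancy between them has been read as a possible breakdown of the twist expansion. We show that the expansion itself connects the two, and not by an equality. For a definite combination of the moments of $F_2$ and $F_L$, the deviation from twist two, integrated over $Q^2$ up to a cutoff, is the matrix element of a local product of two currents, with no free constant. The deep inelastic twist-four coefficient is its scale derivative. For an eigenoperator with one-loop anomalous dimension $H$, the ratio of the two is $-4\pi/(\alpha_s H)$. We derive the corresponding sum rule for $g_1$, which arises at twist six.}

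\section{Introduction}

Parton-hadron duality is the observation that cross sections dominated by resonances follow, on average, the curve found in Deep Inelastic Scattering (DIS) \cite{BG}. In the Operator Product Expansion (OPE), departures from this curve are power corrections \cite{DGP}.

Fantoni and Liuti \cite{FL}, continuing Ref.~\cite{BFL}, extracted these corrections from resonance data at large Bjorken $x$. For $F_2$ the result disagreed with DIS determinations, and they suggested that the twist expansion might break down at low invariant mass $W$. For $g_1$ they found signs of a large violation of duality near $Q^2=1$ GeV$^2$.

To interpret such findings, one must know what the OPE says about data at low $Q^2$. The usual series in $1/Q^2$ does not apply there. We show that the OPE in position space nevertheless fixes their integral. For the moments ${\cal M}_n$ defined in Eq.~(\ref{Mn}),
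\[
\int_0^{Q_0^2}\! dQ^2\,{\cal M}_n-\mbox{(twist two)}
\simeq 2\pi^2 n(n-1)\,\big\langle[(i\partial_+)^{n-2}J_+]\,J_+\big\rangle ,
\]
where $J_+$ is a light-cone component of the electromagnetic current. The same four-quark operator determines the DIS twist-four coefficient, but only through its anomalous dimension. The two power corrections therefore differ by a factor of order $1/\alpha_s$ and can have opposite signs. Our results are analytic, and we present no new fit.

\section{Overview of Earlier Work and OPE-based Interpretation}

The standard account of duality \cite{DGP,JU}, reviewed recently in Ref.~\cite{Mel}, concerns moments at fixed, large $Q^2$. Current global analyses fit a phenomenological $1/Q^2$ term to DIS data \cite{fits}. An analysis of CLAS12 data finds the first resonance region 17\% below such a fit, and attributes this to the threshold behavior of the fitted curve \cite{CLAS}. In these approaches the DIS expression is extrapolated into the resonance region.

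In constituent models, duality is violated by the interference of scattering from different quarks \cite{CI}. Our sum rule gives this idea an operator form in QCD.

The closest precedent is the determination of \emph{vacuum} four-quark matrix elements from Euclidean integrals of the $V-A$ correlator \cite{DG}. We carry that idea over to nucleon operators of arbitrary spin, using the Wick rotation of Cottingham \cite{Cot}. The resulting kernels resemble those for the photon distribution of the proton \cite{LUX}. That product operators enter DIS through their anomalous dimensions is also familiar from large-$N_c$ theories \cite{PS}. To our knowledge, the sum rules below have not been given before.

\section{Connecting the Resonance and DIS Regions}

Two ingredients are needed: {\it i)} a \emph{continuation} of the DIS moments; {\it ii)} an \emph{average} of the data that is itself a short-distance quantity.

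Let $p^2=M^2$, $\nu=p\cdot q$, $x=Q^2/2\nu$, and
\begin{equation}
\xi=\frac{2x}{1+\sqrt{1+4M^2x^2/Q^2}},\qquad
\eta=\frac{\xi^2M^2}{Q^2}=1-\frac{\xi}{x}<1 .
\label{xi}
\end{equation}
We use $F_L=(1+4M^2x^2/Q^2)F_2-2xF_1$. All integrals over $x$ include the elastic peak. Brackets denote connected forward matrix elements in covariantly normalized states. We fix a null vector $\ell$ with $\ell\cdot p=1$ and write $a_+=\ell\cdot a$.

\subsection{Continuation of the DIS Moments}

We work in QCD with massless quarks and make three standard assumptions.

\vspace{0.2cm}
\noindent{\bf (a)} The amplitude $T^{\mu\nu}=i\int d^4z\,e^{iqz}\langle TJ^\mu(z)J^\nu(0)\rangle$ obeys dispersion relations at fixed $Q^2$. There is one subtraction for $T_1$ and none for the other invariant amplitudes.

\noindent{\bf (b)} The OPE \cite{OPE} holds with perturbative coefficient functions and a remainder of the order of the first omitted twist. This applies both to the Euclidean product of currents, including its terms regular at $z=0$, and to the moments at large $Q^2$.

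\noindent{\bf (c)} One summation prescription for the divergent twist-two series, for example the principal value Borel sum \cite{Ben}, is used throughout. As usual, it is part of the definition of the higher-twist matrix elements.

\vspace{0.2cm}
The Nachtmann moments \cite{Nac} for even $n\ge2$ can be written as
\begin{eqnarray*}
M_2^{(n)}&=&\int_0^1\frac{dx}{x}\,\xi^{n-1}
\Big[1+\frac{2(n-1)\eta}{n+2}+\frac{n(n-1)\eta^2}{(n+2)(n+3)}\Big]F_2,\\
M_L^{(n)}&=&\int_0^1\frac{dx}{x}\,\xi^{n-1}
\Big[(1-\eta)^2F_L-\frac{4\eta}{n+2}\Big(1+\frac{n+1}{n+3}\,\eta\Big)F_2\Big].
\end{eqnarray*}
They account for target mass effects exactly. We consider the combination
\begin{eqnarray}
{\cal M}_n&=&M_2^{(n)}+\frac{n(n-1)}{4(n+1)}M_L^{(n)}\nonumber\\
&=&\int_0^1\frac{dx}{x}\,\xi^{n-1}
\Big[\Big(1+\frac{n-1}{n+1}\eta\Big)F_2+\frac{n(n-1)}{4(n+1)}(1-\eta)^2F_L\Big].
\label{Mn}
\end{eqnarray}
Its twist expansion is
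\begin{equation}
{\cal M}_n=t_n(Q^2)+\frac{h_n(Q^2)}{Q^2}+O(Q^{-4}),
\end{equation}
where $h_n$ is the coefficient extracted in the DIS region. Remainders are always understood up to logarithms. Integration gives
\begin{equation}
\int_0^{Q_0^2}dQ^2\,{\cal M}_n=Q_0^2\,\bar t_n(Q_0^2)+R_n(Q_0^2)+O(Q_0^{-2}),
\label{Rdef}
\end{equation}
where
\begin{equation}
\bar t_n=\sum_{k\ge0}\Big(-\frac{d}{d\ln Q_0^2}\Big)^{k}t_n ,\qquad
\frac{dR_n}{d\ln Q_0^2}=h_n .
\label{deriv}
\end{equation}
The integrated twist-two curve $\bar t_n$ is a series in $\alpha_s(Q_0^2)$, to which (c) applies. No coupling at low scales is needed.

The quantity $R_n$ is the violation of duality accumulated below $Q_0^2$. Equation~(\ref{deriv}) fixes it only up to a constant, which depends on all the low-$Q^2$ data. We will determine this constant.

\subsection{Averaging Procedure}

For $0<y<1$ define
\begin{equation}
S(y,Q^2)=\int_0^1\frac{dx}{x}\,\theta(\xi-y)
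\Big[\Big(1-\frac yx-\frac{y^2M^2}{Q^2}\Big)F_2+\frac{y^2}{4x^2}F_L\Big].
\label{S}
\end{equation}
Both weights are non-negative for $y\le\xi$. Using $\xi/x=1-\eta$, one finds
\begin{equation}
{\cal M}_n=n(n-1)\int_0^1dy\,y^{n-2}S(y,Q^2).
\label{SM}
\end{equation}

Let $\chi(u)$ be smooth, equal to 1 near $u=0$ and to 0 for large $u$. Let $\hat\chi(z)$ be the four-dimensional Euclidean Fourier transform of $\chi(Q^2/Q_0^2)$. It has unit integral, is concentrated at $|z|\sim1/Q_0$, and decreases faster than any power. Define
\begin{equation}
O_n^\chi=\int d^4z_E\,\hat\chi(z)\,(i\partial_+)^{n-2}\,TJ_+(z)J_+(0).
\end{equation}
Assumption (a) alone implies, for every $Q_0$, the exact identity
\begin{equation}
\int_0^\infty\! dQ^2\,\chi(Q^2/Q_0^2)\,{\cal M}_n=K_n\langle O_n^\chi\rangle,
\qquad K_n=2\pi^2n(n-1).
\label{exact}
\end{equation}

To derive it, go to the rest frame with $\ell=(1,0,0,1)/M$ and $q^0=iq_4$. Put $y=-q_+=(q_3-iq_4)/M$, and note that $\nu=iMq_4$. An overline denotes the average over the Euclidean sphere of radius $Q$. Since $d^4q_E=\pi^2Q^2dQ^2$,
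\begin{equation}
\langle O_n^\chi\rangle=\frac1{16\pi^2}\int_0^\infty Q^2dQ^2\,\chi\;\overline{y^{n-2}T_{++}} .
\label{wick}
\end{equation}

We need two angular averages. First, $y^k$ is a harmonic polynomial of degree $k$. It is orthogonal to all polynomials of lower degree, so
\begin{equation}
\overline{y^k\nu^j}=0\qquad(k>j).
\label{av1}
\end{equation}
Second, let $\nu'=Q^2/2x$. Equation~(\ref{xi}) gives $\xi(2\nu'-2\nu)=(q_E-b)^2$, with ${\bf b}=0$ and $b_4=i\xi M$. The Gegenbauer expansion of $1/(q_E-b)^2$ converges because $\xi M<Q$. For a harmonic polynomial $Y_k$ of degree $k$ it gives
\[
\overline{Y_k(q_E)/(q_E-b)^2}=\frac{Y_k(b)}{(k+1)Q^2}.
\]
At $q_E=b$ we have $y=\xi$. Hence, for any polynomial $f$,
\begin{equation}
\overline{\Big(\frac{f(y)}{2\nu'-2\nu}\Big)}=\frac1{Q^2}\int_0^\xi dy\,f(y).
\label{av2}
\end{equation}

The spin-averaged amplitude is
\[
T_{++}=-\frac{y^2}{Q^2}\,T_1+\Big(1-\frac{y\nu}{Q^2}\Big)^2T_2,
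\]
with ${\rm Im}\,T_1=2\pi F_1$ and ${\rm Im}\,T_2=2\pi F_2/\nu$. Insert the dispersion relations and average at fixed $\nu'$. The subtraction terms drop out by Eq.~(\ref{av1}).

In the term with denominator $\nu'-\nu$, we may replace $\nu$ by $\nu'$ in the numerator. The difference consists of multiples of $y$, $y^2$ and $y^2\nu$, which again drop out. The crossed term contributes equally, as $q\to-q$ shows. Equation~(\ref{av2}) and $d\nu'=\nu'dx/x$ now give
\begin{eqnarray}
\overline{y^{n-2}T_{++}}&=&\frac8{Q^2}\int_0^1\frac{dx}{x}\int_0^\xi dy\,y^{n-2}
\Big[\Big(1-\frac y{2x}\Big)^2F_2-\frac{y^2}{2x}F_1\Big]\nonumber\\
&=&\frac8{Q^2}\int_0^1dy\,y^{n-2}S(y,Q^2).
\label{avT}
\end{eqnarray}
Together with Eqs.~(\ref{SM}) and (\ref{wick}), this proves Eq.~(\ref{exact}).

A heavy target with a smooth charge density $\rho$ checks the normalization. It has $F_2=G_E^2\,\delta(1-x)$, $F_L=(4M^2/Q^2)F_2$ and $\xi\simeq Q/M$, so that ${\cal M}_2=2QG_E^2/M$. For $n=2$ and $\chi\to1$, both sides of Eq.~(\ref{exact}) equal $(8\pi^2/M)\int d^3r\,\rho^2$.

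\section{Results}

\noindent{\it The sum rule.}
Let $O_n=[(i\partial_+)^{n-2}J_+]J_+$ be the renormalized local four-quark operator of spin $n$ and twist four. Our main result is
\begin{equation}
R_n(Q_0^2)=K_n\big[\langle O_n(\mu=Q_0)\rangle+O(\alpha_s)\big].
\label{main}
\end{equation}
The corrections are local twist-four matrix elements with perturbative coefficients. There is no additional constant at any order.

To specify the counting, rescale all fields so that the action has an overall factor $1/g^2$. Normalize each twist-four operator as $g^{-4}$ times a polynomial in the rescaled fields. Four-quark operators then keep their usual form, while those of the type $\bar\psi\,gG\,\psi$ are divided by $g^2$. In this basis each loop costs one power of $\alpha_s$.

We now apply (b) to $O_n^\chi$. The Euclidean correlator is bounded at large distances, since the nucleon is the lightest state with its baryon number. Thus any region $|z|>z_0>0$ contributes less than every power of $1/Q_0$. The smearing is $O(4)$ invariant and $\ell$ is null, so only symmetric traceless operators of spin $n$ appear. By dimensional analysis, those of twist $\tau$ carry a factor $Q_0^{4-\tau}$:
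\begin{equation}
O_n^\chi=Q_0^2\sum_jc_j^{(2)}O_j^{(2)}+\sum_jc_j^{(4)}O_j^{(4)}+O(Q_0^{-2}).
\label{opechi}
\end{equation}

Evaluate the coefficients in a background field. The term without contractions is the classical product of the two currents. The leading term of its Taylor series is $O_n\int\hat\chi=O_n$, and the rest has twist six or more. Every other term contains a loop. At $\mu=Q_0$ the twist-four part of Eq.~(\ref{opechi}) is therefore $O_n+O(\alpha_s)$. The uncontracted term is regular at $z=0$, which is why the expansion at large $Q^2$ misses it.

It remains to pass to a sharp cutoff. Denote the left side of Eq.~(\ref{Rdef}) by $I(Q_0^2)$. Integration by parts turns the left side of Eq.~(\ref{exact}) into $-\int du\,\chi'(u)\,I(uQ_0^2)$. By (c), the twist-two terms on the two sides agree. The terms of order $Q_0^0$ give
\[
R_n(Q_0^2)-h_n(Q_0^2)\int du\,\chi'(u)\ln u+\dots=K_n\sum_jc_j^{(4)}\langle O_j^{(4)}\rangle .
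\]
The dots stand for logarithmic derivatives of $h_n$. Both $h_n$ and its derivatives are local twist-four matrix elements, and are at most $O(\alpha_s)$ in our basis. This proves Eq.~(\ref{main}).

\vspace{0.2cm}
\noindent{\it Large $x$.}
By Eq.~(\ref{SM}), the sum rules for all even $n$ combine into
\begin{equation}
\int_0^{Q_0^2}\!dQ^2\,S(y,Q^2)=Q_0^2\,\bar t(y,Q_0^2)+4\pi^2\big[P(y)+O(\alpha_s)\big]+O(Q_0^{-2}).
\label{local}
\end{equation}
Here $\bar t(y,Q_0^2)$ has the moments $\bar t_n/[n(n-1)]$, and
\[
P(y)=\int\frac{d\lambda}{2\pi}\,e^{-i\lambda y}\langle J_+(\lambda\ell)J_+(0)\rangle
\]
is the even four-quark distribution whose moments over $-1<y<1$ are $\langle O_n\rangle$. We have derived Eq.~(\ref{local}) for its moments in $y$. Using it pointwise is the usual further step from moments to $x$ space.

Since $W^2=(1-\xi)(M^2+Q^2/\xi)\ge M^2$, the left side involves only data with
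\[
Q^2\ge\frac{M^2y^2}{1-y},\qquad W^2\le(1-y)\Big(M^2+\frac{Q_0^2}{y}\Big).
\]
For $y\ge0.6$ and $Q_0^2=5$ GeV$^2$, this means $Q^2\ge0.79$ GeV$^2$ and $W^2<3.7$ GeV$^2$. The average then contains only the resonance region and the elastic peak.

\vspace{0.2cm}
\noindent{\it The two power corrections.}
Write the one-loop evolution as $dO/d\ln\mu^2=-(\alpha_s/4\pi)HO$. Equations~(\ref{deriv}) and (\ref{main}) give
\begin{equation}
h_n=-\frac{\alpha_s}{4\pi}K_n\langle HO_n\rangle+O(\alpha_s^2).
\label{h}
\end{equation}
Decompose $O_n$ into eigenoperators of $H$, with eigenvalues $H_i$. Their contributions to $K_n\langle O_n\rangle$ scale as $r_i\propto\alpha_s^{H_i/\beta_0}$, where $\beta_0=11-2n_f/3$. At leading order,
\begin{equation}
R_n=\sum_ir_i,\qquad h_n=-\frac{\alpha_s}{4\pi}\sum_iH_i\,r_i .
\label{modes}
\end{equation}
Thus each mode with $H_i\neq0$ contributes to $R_n$ and $h_n$ in the ratio $-4\pi/(\alpha_sH_i)$.

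Suppose that one mode dominates, so that $h_n\propto\alpha_s^{\,d}$ with $d=1+H_i/\beta_0\ne1$. Then
\begin{equation}
R_n=\frac{4\pi}{\beta_0\,\alpha_s\,(1-d)}\;h_n .
\label{single}
\end{equation}
For $d>1$ the signs are opposite. An excess over twist two in the DIS region then \emph{requires} the data below $Q_0^2$ to fall short of the integrated twist-two curve.

For example, a multiplicative higher-twist ansatz is meant to give $h_n$ the evolution of twist two. For the non-singlet part this means
\[
d=\frac{4}{3\beta_0}\Big[4\sum_{j=1}^n\frac1j-3-\frac2{n(n+1)}\Big].
\]
With $n_f=4$ one has $d=1.08$ for $n=6$, $d=1.25$ for $n=8$, and larger values beyond. Under this ansatz, the moments that probe large $x$ lie in the regime of opposite signs.

\vspace{0.2cm}
\noindent{\it Spin two.}
For $n=2$ we can test Eq.~(\ref{h}) and show that no $H_i$ vanishes. Write $(\Gamma)=\bar\psi\gamma_+\Gamma\psi$, where $\Gamma$ acts on chirality, color and flavor. Then $O_2=(\hat e)(\hat e)$, with $\hat e$ the charge matrix.

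Four-quark operators without derivatives close under one-loop evolution. The standard pair kernels \cite{BFLK,anom} reduce on them to $H=H_0+H_1$, with
\begin{equation}
H_0=-\sum_{i<j}T_i\cdot T_j\,\delta_{\lambda_i\lambda_j},\qquad
H_1=\frac{2n_f}{3}\sum_{q\bar q\ {\rm pairs}}\Pi .
\end{equation}
Here $T_i$ and $\lambda_i$ are the color generators and helicities of the four fields. The operator $\Pi$ projects a pair onto the flavor-singlet color current $(t^a)$. The normalizations correspond to $H=4/3$ for the tensor current and to the quark term in $\beta_0$.

Let $\Lambda_{1,2}$ be chirality-conserving color-singlet matrices. Use $\delta_{\lambda_i\lambda_j}=(1+4\lambda_i\lambda_j)/2$. The first term cancels between color singlets, and the second gives
\begin{equation}
H_0(\Lambda_1)(\Lambda_2)=-2\,(\gamma_5\Lambda_1t^a)(\gamma_5\Lambda_2t^a).
\label{H0}
\end{equation}
Only the two pairs joining different bilinears contribute to $H_1$:
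\begin{equation}
H_1(\Lambda_1)(\Lambda_2)=-\frac23\,\big(\{\Lambda_1,\Lambda_2\}t^a\big)(t^a).
\label{H1}
\end{equation}
With $K_2=4\pi^2$, Eq.~(\ref{h}) predicts
\begin{equation}
h_2=\frac12A^1+\frac13A^2 ,
\label{h2}
\end{equation}
where $A^1=g^2\langle(\gamma_5\hat et^a)(\gamma_5\hat et^a)\rangle$ and $A^2=g^2\langle(\hat e^2t^a)(t^a)\rangle$.

The twist-four coefficients were calculated directly in Ref.~\cite{SV}. In the notation of Ref.~\cite{CHKL}, they are
\[
\frac12\Big(A^1+\frac58A^2+\frac1{16}A^g\Big)\ \mbox{for }M_2^{(2)},\qquad
\frac12\Big(\frac14A^2-\frac38A^g\Big)\ \mbox{for }M_L^{(2)},
\]
where $A^g$ is a quark-gluon matrix element. In ${\cal M}_2=M_2^{(2)}+M_L^{(2)}/6$ the $A^g$ terms cancel. The coefficient of $A^2$ is $5/16+1/48=1/3$. All three coefficients agree with Eq.~(\ref{h2}).

Now consider the spectrum. The operator $H$ is Hermitian, and $H_1\ge0$. Two of the four fields have positive helicity, and color neutrality gives $H_0=-2\,T_1\cdot T_2$ for this pair. Its eigenvalues are $8/3$, $4/3$, $-1/3$ and $-2/3$, for the color states $1$, $\bar3$, $8$ and $6$. Hence $H_0$ is invertible and $H_i\ge-2/3$.

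The image of $H_1$ consists of operators $P_\Lambda=(\Lambda t^a)(t^a)$. For $U_\Lambda=(\gamma_5\Lambda)(\gamma_5)$, Eqs.~(\ref{H0}) and (\ref{H1}) give $H_0U_\Lambda=-2P_\Lambda$ and $H_1U_\Lambda=-\frac43P_\Lambda$. Suppose that $Hv=0$. Then $H_0v=P_\Lambda$ for some $\Lambda$, so $v=-U_\Lambda/2$ and $Hv=\frac53P_\Lambda$. This forces $P_\Lambda=0$ and hence $v=0$.

There is therefore no zero mode, for any $n_f$. At leading order, the $Q^2$ dependence of $h_2$ in the DIS region determines $R_2$ completely. The flavor 27-plet, on which $H_1$ vanishes, illustrates the size of the effect. It has $H_i=8/3$, $4/3$ and $-1/3$, and at $\alpha_s=0.3$ the ratios $-4\pi/(\alpha_sH_i)$ are about $-16$, $-31$ and $+126$.

\vspace{0.2cm}
\noindent{\it Polarized scattering.}
The antisymmetric part of the amplitude is
\[
i\epsilon^{\mu\nu\rho\sigma}q_\rho\big[s_\sigma S_1+(\nu s_\sigma-s\cdot q\,p_\sigma)S_2\big],
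\]
with ${\rm Im}\,S_1=2\pi g_1/\nu$ and ${\rm Im}\,S_2=2\pi g_2/\nu^2$. The sign of $\epsilon$ is the one for which this defines the usual $g_1$. For longitudinal polarization, $s=p-M^2\ell$, we obtain
\[
Y\equiv-\frac i2\,\epsilon_{\mu\nu\rho\sigma}q^\rho\ell^\sigma T^{\mu\nu}
=(Q^2-y\nu-M^2y^2)S_1-Q^2M^2y\,S_2 .
\]
For odd $n$, the steps leading to Eq.~(\ref{avT}) give
\begin{eqnarray*}
\overline{y^{n-1}Y}&=&8\int_0^1\frac{dx}x\int_0^\xi dy\,y^{n-1}
\Big[\Big(1-\frac y{2x}-\frac{M^2y^2}{Q^2}\Big)g_1-\frac{2xyM^2}{Q^2}g_2\Big]\\
&=&\frac{4(n+2)}{n(n+1)}\,G_n .
\end{eqnarray*}
Here $G_n$ is the Nachtmann moment of $g_1$ \cite{Wan}:
\[
G_n=\int_0^1\frac{dx}x\,\xi^n\Big[\Big(1-\frac{n^2\eta}{(n+2)^2}\Big)g_1-\frac{4n}{n+2}\,\frac{\eta}{1-\eta}\,g_2\Big].
\]

In position space, $y^{n-1}Y$ corresponds to a product of currents whose local limit is
\[
\widetilde O_n=\frac12\,\epsilon_{\mu\nu\rho\sigma}\ell^\sigma
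\big[(i\partial_+)^{n-1}\partial^\rho J^\mu\big]J^\nu .
\]
This operator has spin $n$ and twist six. We insert the average in the analogue of Eq.~(\ref{wick}) and repeat the derivation of Eq.~(\ref{main}), with the same loop counting at twist six:
\begin{eqnarray}
\int_0^{Q_0^2}dQ^2\,Q^2G_n&=&Q_0^4\,\bar t^{\,g}_n+Q_0^2\,\bar h^{\,g}_n\nonumber\\
&&+\,\frac{4\pi^2n(n+1)}{n+2}\big[\langle\widetilde O_n\rangle+O(\alpha_s)\big]+O(Q_0^{-2}).
\label{pol}
\end{eqnarray}
The first two terms are the integrated twist-two and twist-four parts of $G_n$, formed as in Eq.~(\ref{deriv}). The remaining violation of duality measures a twist-six operator, enhanced by $1/\alpha_s$ relative to its effect in DIS. A sizable violation at low $Q^2$ is thus compatible with small power corrections at high $Q^2$.

\vspace{0.2cm}
\noindent{\it Interpretation.}
Equality of the power corrections from the two regions is not a prediction of the OPE. A difference between them does not by itself indicate a breakdown of the twist expansion. Equations~(\ref{main}), (\ref{modes}) and (\ref{pol}) are what the expansion does predict.

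We have not shown that the discrepancy of Ref.~\cite{FL} has the size these relations require. The quantity $R_n$ includes $F_L$ and the elastic peak, and is integrated over $Q^2$, so the data must be analyzed anew. Several modes may contribute to Eq.~(\ref{modes}) and partly cancel. As in any extraction of twist four, the twist-two term must be known to power accuracy.

With these provisos, the sum rule turns resonance data into a measurement of a nucleon four-quark matrix element at zeroth order in $\alpha_s$. It can be tested against lattice calculations of such operators and of two-current correlators \cite{lat}.

\end{document}
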